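\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\lap}{\mathcal{L}}
\newcommand{\con}{\operatorname{con}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\tr}{\operatorname{tr}}

\title{Fully Dynamic Graph Sparsifiers in Sublinear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynamic algorithms keep a graph sparsifier up to date in polylogarithmic time per update, but
they store the entire graph. Streaming algorithms store little, but they decode each sparsifier
from scratch. Abraham, Durfee, Koutis, Krinninger, and Peng asked whether small space and fast
updates can be had together. We show that they can, against an oblivious adversary.
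First, we maintain a $(1\pm\epsilon)$-spectral sparsifier of size $n\cdot\poly(\log n,\epsilon^{-1})$
with amortized update time $\poly(\log n,\epsilon^{-1})$ in
$n^{4/3}\cdot\poly(\log n,\epsilon^{-1})$ bits.
Second, we maintain a $(1\pm\epsilon)$-cut sparsifier in $\Ot(n\epsilon^{-2})$ bits, which is optimal
up to logarithmic factors, with a polylogarithmic \emph{worst-case} update time that does not depend
on $\epsilon$. Third, we note that an adaptive adversary forces $\Omega(n^2)$ bits.
Near-linear space for spectral sparsifiers remains open.
\end{abstract}

\section{Introduction}

A sparsifier stands in for a dense graph in any computation that depends only on cuts or on the
Laplacian. When the graph undergoes edge insertions and deletions, there are two established ways
to keep one available.

The first is a dynamic algorithm. Abraham et al.~\cite{ADKKP16} showed that cut and spectral
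sparsifiers can be maintained explicitly in polylogarithmic time per update. Later work
strengthened the adversary and the time guarantees~\cite{BBG+22,Adapt26}. To our knowledge all of
these algorithms keep every edge in memory, which takes up to $n^2$ bits.

The second is a linear sketch~\cite{AGM12,GKP12,KLMMS14,KMM+20}. It needs only $\Ot(n)$ bits, but it
yields a sparsifier only when it is decoded, and each decoding reads the whole sketch. Keeping a
sparsifier current in this way costs $\Omega(n)$ time per update.

Abraham et al.\ left open whether the space of a dynamic algorithm can be reduced without giving up
its speed~\cite[Section 3.4]{ADKKP16}. The difficulty is that deletions can make any edge
indispensable. The algorithm must then output, at once, an edge that it never stored. We give
algorithms that do so. They work for polynomially long update sequences chosen by an oblivious
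adversary, and the space bounds include the sparsifier itself. For spectral sparsifiers we prove:

\begin{theorem}\label{thm:spectral}
A $(1\pm\epsilon)$-spectral sparsifier with $n\cdot\poly(\log n,\epsilon^{-1})$ edges can be maintained
fully dynamically in $n^{4/3}\cdot\poly(\log n,\epsilon^{-1})$ bits with amortized update time
$\poly(\log n,\epsilon^{-1})$.
\end{theorem}

If the sparsifier is allowed to be as large as the memory, the update time becomes $\polylog n$ in the
worst case (Theorem~\ref{thm:spectral-wc}). For cuts the same algorithm reaches the right space bound.

\begin{theorem}\label{thm:cut}
A $(1\pm\epsilon)$-cut sparsifier can be maintained fully dynamically in $\Ot(n\epsilon^{-2})$ bits with
worst-case update time $\polylog n$, independent of $\epsilon$.
\end{theorem}

Even a static data structure for cut values needs $\Omega(n\epsilon^{-2})$ bits~\cite{ACK+16}. Hence
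Theorem~\ref{thm:cut} is optimal in space, size and update time, up to logarithmic factors. It also
reduces the space of other algorithms. Any fully dynamic algorithm for a cut problem on weighted
graphs can be run on the sparsifier instead of the input. It then sees $\Ot(n\epsilon^{-2})$ edges and
$\polylog n$ changes per update, and it loses a factor $1+O(\epsilon)$ in accuracy.

Dynamic sparsifiers with unrestricted space can now withstand an adaptive adversary~\cite{Adapt26}.
A standard encoding argument shows that this is impossible here.

\begin{theorem}\label{thm:adaptive}
An algorithm that explicitly maintains a cut or spectral sparsifier against an adaptive adversary,
and is correct on $n^2$ updates with probability at least $1/2$, uses $\Omega(n^2)$ bits.
\end{theorem}

These results settle the question for cut sparsifiers. For spectral sparsifiers they fall short of a
complete answer: the space is polynomially below $n^2$, but it is not the $\Ot(n)$ that sketches
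achieve with slow decoding.

\section{Background}

\subsection{Dynamic Graph Algorithms}

The input is a simple undirected graph $G$ on a fixed set $V$ of $n$ vertices, with no edges at the
start. Weights are polynomially bounded positive integers. An update inserts an absent edge or
deletes a present one, and in both cases it names the edge and its weight. The algorithm cannot
look at earlier updates. It holds a weighted subgraph $H$ of $G$ in memory and reports the changes
to $H$ after each update. We identify graphs on $V$ with their edge sets.

\subsection{Running Times and Success Probabilities}

Fix a constant $c\ge1$ and let $n$ be sufficiently large. The adversary is \emph{oblivious}: it fixes
a sequence of at most $n^c$ updates in advance. Our algorithms are correct after all of these updates
with probability at least $1-n^{-c}$. The notation $\Ot(\cdot)$ hides powers of $\log n$ and constants
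depending on $c$, but no dependence on $\epsilon$. Initialization takes time nearly linear in the
space bound. We assume $n^{-1/4}\le\epsilon\le1/2$.

\subsection{Cuts, Laplacians and Graph Approximations}

Let $\lap_G$ be the Laplacian of $G$, and let $\partial_G(S)$ be the set of edges with exactly one
endpoint in $S$. A reweighted subgraph $H$ is a \emph{$(1\pm\epsilon)$-spectral sparsifier} if
\[
(1-\epsilon)\,x^\top\lap_Hx\le x^\top\lap_Gx\le(1+\epsilon)\,x^\top\lap_Hx
\]
for all $x\in\mathbb{R}^V$. It is a \emph{$(1\pm\epsilon)$-cut sparsifier} if this holds for all
$x\in\{0,1\}^V$. In both cases it suffices that
$|x^\top(\lap_H-\lap_G)x|\le\frac{\epsilon}{2}x^\top\lap_Gx$.

Both notions are preserved under sums and scaling. Writing the weights in binary expresses $G$ as a
weighted sum of $O(\log n)$ unweighted graphs, which we sparsify separately. From now on $G$ is
unweighted.

We treat the two notions together by means of a parameter $q$, with $q=1$ for cuts and $q=2$ for
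spectral sparsifiers. For a graph $X$ and vertices $u\ne v$, define the \emph{conductance}
\[
\con^{q}_X(u,v)=\min\Big\{\sum_{xy\in X}|\phi(x)-\phi(y)|^q\ :\ \phi:V\to[0,1],\ \phi(u)=1,\ \phi(v)=0\Big\}.
\]
Then $\con^1_X(u,v)$ is the size of a minimum cut between $u$ and $v$, and $\con^2_X(u,v)$ is the
reciprocal of their effective resistance. Both are at most $n-1$.

\subsection{Spanning Forests, Hashing and Concentration}

We use four known results. In the first two, $c'$ is an arbitrary constant.

\begin{theorem}[Gibb, Kapron, King, Thorn~\cite{GKKT15}, building on~\cite{KKM13}]\label{thm:forest}
A spanning forest of a fully dynamic graph on $N$ vertices, initially empty, can be maintained in
$N\polylog N$ bits with worst-case update time $\polylog N$. On an oblivious sequence of $N^{c'}$
updates, the forest is correct throughout with probability at least $1-N^{-c'}$.
\end{theorem}

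The number of changes to the forest per update is bounded by the update time. We need no finer
control over these changes.

\begin{theorem}[Christiani, Pagh, Thorup~\cite{CPT15}]\label{thm:hash}
For every $K\le\poly(n)$ there is a random function $\sigma:\binom V2\to\{\pm1\}$ that is generated in
$\Ot(K)$ time, stored in $\Ot(K)$ bits and evaluated in $\polylog n$ time. Conditioned on an event of
probability at least $1-n^{-c'}$, its values are uniform and $K$-wise independent.
\end{theorem}

We condition on this event for all such functions that we use.

\begin{theorem}[Fung, Hariharan, Harvey, Panigrahi~\cite{FHHP11}]\label{thm:count}
Let $\kappa>0$ and $\alpha\ge1$, and let $F$ be the set of edges $uv\in G$ with $\con^1_G(u,v)\ge\kappa$.
As $S$ ranges over the sets with $|\partial_G(S)|\le\alpha\kappa$, there are at most $n^{2\alpha}$ distinct
nonempty sets $F\cap\partial_G(S)$.
\end{theorem}

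\begin{lemma}\label{lem:moment}
Let $p\ge1$ be an integer, let $A_1,\dots,A_m$ be symmetric $d\times d$ matrices with
$\|\sum_iA_i^2\|\le\nu$, and let $\sigma_1,\dots,\sigma_m$ be $2p$-wise independent uniform signs. Then
\[
\Pr\Big[\big\|\textstyle\sum_i\sigma_iA_i\big\|>\sqrt{2ep\nu}\Big]\le d\,e^{-p}.
\]
\end{lemma}

\begin{proof}
The expectation of $\tr(\sum_i\sigma_iA_i)^{2p}$ is the same as for fully independent signs. By the
matrix Khintchine inequality~\cite{MJCFT14} it is at most
$(2p-1)^p\tr(\sum_iA_i^2)^p\le d(2p\nu)^p$. Apply Markov's inequality.
\end{proof}

\section{Overview and Related Work}

\subsection{Dynamic Spectral Sparsifier}

\paragraph{Related Work.}
Ahn, Guha, and McGregor~\cite{AGM13} built spectral sparsifiers in dynamic streams from connectivity
information alone, in $\Ot(n^{5/3})$ space. They used the fact that an edge of constant effective
resistance lies in a cut of $O(n^{2/3})$ edges. Kapralov et al.~\cite{KLMMS14} reached $\Ot(n)$ space
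by decoding with electrical potentials. The decoding time was later reduced to
$\Ot(n)$~\cite{KMM+20}. The dynamic algorithm of~\cite{ADKKP16} is built on spanners, and spanners of
polylogarithmic stretch are not known to have sketches of near-linear size; see~\cite{FKN21}.

\paragraph{Sparsification Framework.}
As in the streaming literature~\cite{AGM12}, we take nested random subgraphs
$G=G_0\supseteq G_1\supseteq\cdots$, each with about half the edges of the one before. For each $j$ we
maintain a set $B_j\subseteq G_j$ that contains all edges of small conductance in $G_j$. An edge gets
weight $2^j$, where $j$ is the first level at which it is recovered.

In~\cite{ADKKP16} the output of one level is the input of the next, so the changes made at each level
must be tightly controlled. Here no level sees the output of another. The work per update adds over
the levels, and the forests can be treated as black boxes.

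\paragraph{Recovering Edges Without Storing Them.}
A spanning forest contains every bridge. To recover the edges of a cut of size $n^{2/3}$, one could
peel off $n^{2/3}$ forests, but then every update might touch all of them. Instead we put the
\emph{vertices} into $b$ random buckets and keep one forest for each pair of buckets. An update
touches one forest, and the total space is $\Ot(nb)$.

An edge disjoint from $e$ shares a forest with $e$ with probability $O(b^{-2})$, whereas an edge
adjacent to $e$ does so with probability $1/b$. We show that an edge $e$ of small conductance lies
in a cut with about $n^{2/3}$ edges, only polylogarithmically many of which are adjacent to $e$. So
about $n^{1/3}$ buckets turn $e$ into a bridge.

Spanning forests of random vertex subsets were used for vertex connectivity in streams by Guha,
McGregor, and Tench~\cite{GMT15} and by Assadi and Shah~\cite{AS23}. Our buckets are a variant of that
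idea. Lemma~\ref{lem:cutfrompotential} refines the inequality of~\cite{AGM13}. The use of matrix moments
with bounded independence follows Doron et al.~\cite{DMVZ20}.

\subsection{Dynamic Cut Sparsifier}

\paragraph{Related Work.}
Cut sparsifiers can be sketched in $\Ot(n\epsilon^{-2})$ space~\cite{AGM12,GKP12}, and near-linear
decoding time is now known even for general turnstile streams~\cite{LMW26}. The dynamic algorithm
of~\cite{ADKKP16} uses a chain of more than $\epsilon^{-2}$ spanning forests. Implementing that chain
with Theorem~\ref{thm:forest} is a natural route to small space, but its update time grows with
$\epsilon^{-2}$.

\paragraph{Our Framework.}
We run the same algorithm as in the spectral case with $\Ot(\epsilon^{-2})$ buckets. The accuracy
affects only the number of buckets, so it does not affect the update time. The analysis replaces
matrix concentration by the cut counting of~\cite{FHHP11}.

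\subsection{Discussion}

\paragraph{The Exponent $4/3$.}
The exponent is tight for our algorithm. For even $w$, take $w^2$ layers of $w$ vertices, join
consecutive layers completely, and add one edge $e$ between the first and the last layer. Then
$n=w^3$, and $e$ has constant effective resistance. With $o(w/\log n)$ buckets, every bucket meets
every layer with high probability. Then $e$ is not a bridge among the edges between its two buckets,
and a forest may omit it.

\paragraph{Future Work.}
The main open problem is to maintain a spectral sparsifier in $\Ot(n)$ space with polylogarithmic
update time. The example suggests that this needs sketches decoded with smooth potentials, and a way
to maintain those potentials dynamically. We also do not treat update sequences of superpolynomial
length. The periodic restarts of~\cite{ADKKP16} reinsert all edges, which we no longer have.

\section{Dynamic Spectral Sparsifier}

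This section proves the following theorem and derives Theorem~\ref{thm:spectral} from it.

\begin{theorem}\label{thm:spectral-wc}
A $(1\pm\epsilon)$-spectral sparsifier can be maintained fully dynamically in
$\Ot(n^{4/3}\epsilon^{-2/3})$ bits with worst-case update time $\polylog n$.
\end{theorem}

Sections~\ref{sec:split}--\ref{sec:impl} are written for both $q=1$ and $q=2$, so that
Section~\ref{sec:cut} can reuse them. Throughout we set
\[
a=2c+5,\qquad J=\lceil\log_2n\rceil,\qquad \delta=\frac{\epsilon}{2J},\qquad
k=\lceil200\,a\,\delta^{-2}\ln n\rceil,\qquad \rho=\lceil a\log_2n\rceil .
\]
Thus $k=\Ot(\epsilon^{-2})$ and $\rho\le k/2$. The number of buckets is
\[
b=4k\quad\text{if }q=1,\qquad\qquad b=\big\lceil36k+30(nk)^{1/3}\big\rceil\quad\text{if }q=2 .
\]
Since $\epsilon\ge n^{-1/4}$, we have $b=\Ot(n^{1/3}\epsilon^{-2/3})$ for $q=2$, and $b=\Ot(\sqrt n)$ in
both cases.

\subsection{Split Forests}\label{sec:split}

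\begin{definition}
Let $h:V\to\{1,\dots,b\}$ be uniformly random. For each unordered pair $\{i,i'\}$, allowing $i=i'$,
the \emph{piece} $\{i,i'\}$ of a graph $X$ has vertex set $h^{-1}(i)\cup h^{-1}(i')$ and consists of the
edges $xy\in X$ with $\{h(x),h(y)\}=\{i,i'\}$. A \emph{split forest} of $X$ is a union of spanning
forests, one for each piece.
\end{definition}

Every edge lies in exactly one piece, and every vertex lies in exactly $b$ pieces. We first turn a
potential of low energy into a cut that buckets can separate.

\begin{lemma}\label{lem:cutfrompotential}
Let $X$ be a simple graph on $V$ with $\con^2_X(u,v)\le k$. There is a set $S$ with $u\in S$ and
$v\notin S$ such that
\begin{enumerate}
\item at most $9k$ edges of $\partial_X(S)$ are incident to $u$ or $v$, and
\item $|\partial_X(S)|\le111(nk)^{2/3}+108k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi$ attain $\con^2_X(u,v)$, and let $N=\lceil(n^2/k)^{1/3}\rceil$. Divide $[1/3,2/3)$ into $N$
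half-open intervals of length $\ell=1/(3N)$. For an interval $I$, let $n_I$ be the number of vertices
$x$ with $\phi(x)\in I$. For an edge $f=xy$, let $I_f$ be the part of $I$ between $\phi(x)$ and
$\phi(y)$, and put $E_I=\sum_{f\in X}|I_f|^2$. Then $\sum_In_I\le n$ and
\[
\sum_IE_I\le\sum_{xy\in X}(\phi(x)-\phi(y))^2\le k .
\]
Fewer than $N/3$ intervals have $n_I>3n/N$, and fewer than $N/3$ have $E_I>3k/N$. Choose an interval
$I$ with neither property. Let $\theta$ be its midpoint and $S=\{x:\phi(x)>\theta\}$.

An edge of $\partial_X(S)$ incident to $u$ or $v$ has a potential difference of at least $1/3$. There
are at most $9k$ such edges, which proves the first claim.

Since $X$ is simple, at most $n_I^2/4$ edges of $\partial_X(S)$ have both endpoint potentials in $I$.
Every other edge $f$ of $\partial_X(S)$ has $|I_f|\ge\ell/2$. Therefore
\[
|\partial_X(S)|\le\frac{9n^2}{4N^2}+\frac{3k/N}{(\ell/2)^2}=\frac{9n^2}{4N^2}+108kN
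\le111(nk)^{2/3}+108k.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bridge}
Fix a simple graph $X$ and an edge $e=uv\in X$ with $\con^q_X(u,v)\le k$. With probability at least
$1/2$ over $h$, every split forest of $X$ contains $e$.
\end{lemma}

\begin{proof}
Suppose that a cut separating $u$ from $v$ has at most $\lambda$ edges, at most $s$ of them incident to
$u$ or $v$. An edge $ux$ with $x\ne v$ lies in the piece of $e$ exactly when $h(x)=h(v)$, which has
probability $1/b$. The same holds for edges at $v$. An edge disjoint from $e$ lies in that piece with
probability at most $2/b^2$. So, except with probability $s/b+2\lambda/b^2$, no other edge of the cut is
in the piece of $e$. In that case $e$ is a bridge of its piece and belongs to all of its spanning
forests.

For $q=1$, take a minimum cut and $s=\lambda=k$. For $q=2$, take the cut of
Lemma~\ref{lem:cutfrompotential} and note that $b\ge36k$ and $b^2\ge900(nk)^{2/3}+1296k^2$. In both cases
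$s/b\le1/4$ and $2\lambda/b^2\le1/4$.
\end{proof}

\subsection{The Sampling Scheme}

The algorithm appears in Figure~\ref{fig:alg}. All random objects in it are drawn independently, once,
at initialization. In particular an edge keeps its signs when it is deleted and inserted again.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\textwidth}
\textsc{Split-Sparsify}$(G,q,\epsilon)$
\begin{enumerate}
\item Draw $4n$-wise independent sign functions $\sigma_1,\dots,\sigma_J$ by Theorem~\ref{thm:hash}.
\item For $0\le j\le J$, let $G_j=\{e\in G:\sigma_1(e)=\dots=\sigma_j(e)=+1\}$. These graphs are not stored.
\item For $0\le j\le J$, let $B_j$ be the union of $\rho$ split forests of $G_j$ with independent buckets.
\item Let $H=B_0\cup\dots\cup B_J$, where $e$ has weight $2^j$ for the least $j$ with $e\in B_j$.
\end{enumerate}
\end{minipage}}
\caption{The sparsifier for cuts ($q=1$) and for the Laplacian ($q=2$).}
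\label{fig:alg}
\end{figure}

For the analysis we fix one point in the update sequence. The graph $G$ at that point does not
depend on our random choices. Write $B_{<j}=B_0\cup\dots\cup B_{j-1}$, and let
\[
U_j=G_j\setminus B_{<j+1}
\]
be the set of edges that reach level $j$ and are still not recovered. The split forests only tell us
about conductances in $G_j$. The next lemma transfers this information to $G$.

\begin{lemma}\label{lem:transfer}
Fix $j$. Except with probability $2n^{2-a}$, and provided that the forests are correct, every edge
$uv\in U_j$ satisfies $\con^q_G(u,v)\ge2^jk/4$.
\end{lemma}

\begin{proof}
Fix a pair $u,v$ with $\con^q_G(u,v)<2^jk/4$, and let $\phi$ attain the minimum in $G$. For
$f=xy\in G$ put
\[
Z_f=|\phi(x)-\phi(y)|^q\cdot\mathbf 1[f\in G_j],\qquad Z=\sum_fZ_f .
\]
Using $\phi$ as a test function in $G_j$ gives $\con^q_{G_j}(u,v)\le Z$. The $Z_f$ lie in $[0,1]$, they are
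$\rho$-wise independent, and $\mathbb{E}Z<k/4$.

Let $Y$ be the sum of $Z_{f_1}\cdots Z_{f_\rho}$ over all ordered tuples of distinct edges. By
independence, $\mathbb{E}Y\le(k/4)^\rho$. If $Z>k$, then summing out one index at a time gives
$Y\ge Z(Z-1)\cdots(Z-\rho+1)\ge(k/2)^\rho$. Hence $\Pr[Z>k]\le2^{-\rho}\le n^{-a}$.

Now condition on $G_j$, which is independent of the buckets. If $uv\in G_j$ and
$\con^q_{G_j}(u,v)\le k$, then by Lemma~\ref{lem:bridge} all $\rho$ split forests miss $uv$ with probability
at most $2^{-\rho}\le n^{-a}$. So $uv\in U_j$ with probability at most $2n^{-a}$. Take a union bound over
the pairs.
\end{proof}

We interpolate between $G$ and $H$ by the weighted graphs
\[
H_j=\sum_{i<j}2^i\,(B_i\setminus B_{<i})+2^j\,(G_j\setminus B_{<j}),\qquad0\le j\le J .
\]
Clearly $H_0=G$. Conductances are less than $n\le2^Jk/4$, so the conclusion of Lemma~\ref{lem:transfer}
gives $U_J=\emptyset$, and then $H_J=H$. Passing from $H_j$ to $H_{j+1}$ doubles the edges of $U_j$ with sign
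$+1$, removes the other edges of $U_j$, and changes nothing else. With $\lap_e$ the Laplacian of the
single unit edge $e$, this says
\begin{equation}\label{eq:step}
\lap_{H_{j+1}}-\lap_{H_j}=2^j\sum_{e\in U_j}\sigma_{j+1}(e)\,\lap_e .
\end{equation}

Call level $j$ \emph{good} if the forests of levels $0,\dots,j$ are correct, the conclusion of
Lemma~\ref{lem:transfer} holds for $j$, and
\begin{equation}\label{eq:good}
|x^\top(\lap_{H_j}-\lap_G)x|\le j\delta\cdot x^\top\lap_Gx
\end{equation}
for all relevant $x$. The relevant vectors are $\{0,1\}^V$ for $q=1$ and $\mathbb{R}^V$ for $q=2$.
Since $2^jU_j$ is part of $H_j$, a good level satisfies
\begin{equation}\label{eq:dom}
2^j\,x^\top\lap_{U_j}x\le2\,x^\top\lap_Gx\qquad\text{for all relevant }x.
\end{equation}

Let $\mathcal F_j$ consist of $\sigma_1,\dots,\sigma_j$ together with the buckets and the internal randomness of
the forests at levels $0,\dots,j$. It determines $U_j$, $H_j$, and whether level $j$ is good. The forests
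may depend on the entire history of updates, but no forest at these levels receives any information
about $\sigma_{j+1}$. Hence $\sigma_{j+1}$ is independent of $\mathcal F_j$.

\subsection{Dynamic Implementation}\label{sec:impl}

\begin{lemma}\label{lem:impl}
The output of \textsc{Split-Sparsify} can be maintained in $\Ot(nb)$ bits with worst-case update time
$\polylog n$. All forests are correct at all times with probability at least $1-n^{-c-2}$.
\end{lemma}

\begin{proof}
Consider one split forest. We store $h$ and the position of each vertex in its bucket. For each piece
we run the algorithm of Theorem~\ref{thm:forest}, after adding isolated vertices so that the piece has
at least $n^{1/3}$ of them. The pieces have at most $nb+b^2n^{1/3}=O(nb)$ vertices in total. There are
$(J+1)\rho=O(\log^2n)$ split forests, and the sign functions take $\Ot(n)$ bits. So the space is
$\Ot(nb)$.

To process an update of an edge $e$, we evaluate $\sigma_1(e),\dots,\sigma_J(e)$ to find the levels that
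contain $e$. In each split forest of these levels we pass the update to the one piece that contains
$e$. This makes $O(\log^2n)$ calls, each of which takes $\polylog n$ time and changes $\polylog n$ forest
edges. A balanced search tree records, for every edge in some forest, how many forests of each level
contain it. These counts determine its weight in $H$, and they are updated in $\polylog n$ time per
change.

The updates received by a piece are determined by the input, the signs and the buckets. They are
therefore oblivious to the randomness of its forest. Each piece has at least $n^{1/3}$ vertices, so a
large enough constant $c'$ in Theorem~\ref{thm:forest} allows a union bound over all pieces.
\end{proof}

\subsection{Spectral Approximation}

\begin{lemma}\label{lem:spectralstep}
Let $q=2$ and $j<J$. Condition on an outcome of $\mathcal F_j$ for which level $j$ is good. Except with
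probability $n^{1-a}$,
\[
-\delta\lap_G\preceq\lap_{H_{j+1}}-\lap_{H_j}\preceq\delta\lap_G .
\]
\end{lemma}

\begin{proof}
For $e\in U_j$ let $A_e=2^j\lap_G^{\dagger/2}\lap_e\lap_G^{\dagger/2}$. This matrix is positive semidefinite, and
its norm is $2^j$ times the effective resistance of $e$ in $G$. So $\|A_e\|\le4/k$, because level $j$ is
good. By \eqref{eq:dom} we have $\sum_eA_e\preceq2I$, and hence $\|\sum_eA_e^2\|\le8/k$.

Apply Lemma~\ref{lem:moment} with $p=\lceil a\ln n\rceil\le2a\ln n$. Except with probability $n^{1-a}$,
\[
\Big\|\sum_{e\in U_j}\sigma_{j+1}(e)A_e\Big\|\le\sqrt{\frac{32e\,a\ln n}{k}}\le\delta .
\]
Each $\lap_e$ vanishes on the kernel of $\lap_G$, so the claim follows from \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral-wc}]
Space and time are given by Lemma~\ref{lem:impl}. Inequality \eqref{eq:good} holds for $j=0$. If level $j$
is good and the conclusion of Lemma~\ref{lem:spectralstep} holds, then \eqref{eq:good} holds for $j+1$.
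Apart from failures of the forests and the sign functions, all levels are therefore good except with
probability $O(Jn^{3-a})$. In that case $H=H_J$, and \eqref{eq:good} bounds the error by
$J\delta=\epsilon/2$.

Since $a=2c+5$, a union bound over the $n^c$ points in time and the $O(\log n)$ bits of the weights
gives a failure probability of at most $n^{-c-1}$. The failure probabilities in Lemma~\ref{lem:impl}
and Theorem~\ref{thm:hash} keep the total below $n^{-c}$.
\end{proof}

\subsection{Reducing the Size of the Sparsifier}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
We use the algorithm of~\cite[Theorem 1.1]{ADKKP16}. For polynomially bounded weights and an
oblivious adversary, it maintains a $(1\pm\epsilon)$-spectral sparsifier with
$n\cdot\poly(\log n,\epsilon^{-1})$ edges in amortized time $\poly(\log n,\epsilon^{-1})$. It consists of
$O(\log n)$ decremental instances, each with nearly linear total running time. So on a graph that never
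has more than $m$ edges it uses $(m+n)\cdot\poly(\log n,\epsilon^{-1})$ space.

Run Theorem~\ref{thm:spectral-wc} with error $\epsilon/3$; its proof is unaffected by constant factors in the
lower bound on $\epsilon$. Pass the changes of $H$ to the algorithm of~\cite{ADKKP16}, also with error
$\epsilon/3$, treating a change of weight as a deletion and an insertion. The graph $H$ has
$\Ot(n^{4/3}\epsilon^{-2/3})$ edges and polynomially bounded weights. It changes by $\polylog n$ edges per
update, independently of the randomness of the second algorithm. The two errors compose to at most
$\epsilon$, and the stated bounds follow.
\end{proof}

\section{Dynamic Cut Sparsifier}\label{sec:cut}

We now prove Theorem~\ref{thm:cut} by running \textsc{Split-Sparsify} with $q=1$. Only
Lemma~\ref{lem:spectralstep} needs a replacement, because an edge with large connectivity may still have
large effective resistance. The union bound over cuts in the following proof is the reason for
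taking $4n$-wise independent signs.

\begin{lemma}\label{lem:cutstep}
Let $q=1$ and $j<J$. Condition on an outcome of $\mathcal F_j$ for which level $j$ is good. Except with
probability $n^{3-a}$, the weights of every cut $S$ in $H_{j+1}$ and in $H_j$ differ by at most
$\delta\,|\partial_G(S)|$.
\end{lemma}

\begin{proof}
By \eqref{eq:step}, the difference for $S$ depends only on the set $P=U_j\cap\partial_G(S)$. It equals
\[
D_P=2^j\sum_{f\in P}\sigma_{j+1}(f).
\]
For each nonempty $P$ that arises in this way, let $m_P$ be the least value of $|\partial_G(S)|$ over the
cuts $S$ that give $P$. It suffices to show that $|D_P|\le\delta m_P$ for all $P$.

Let $\kappa=2^jk/4$. The endpoints of each edge of $U_j$ have connectivity at least $\kappa$ in $G$, so
$m_P\ge\kappa$. Put $\alpha_P=\lceil m_P/\kappa\rceil\le2m_P/\kappa$. The set $U_j$ is contained in the set $F$ of
Theorem~\ref{thm:count}, so $F\cap\partial_G(S)$ determines $P$. Hence at most $n^{2\alpha}$ sets $P$ have
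$\alpha_P=\alpha$. There are also at most $2^n$ sets $P$ in total. Finally, \eqref{eq:dom} gives
$2^j|P|\le2m_P$.

Apply Lemma~\ref{lem:moment} with $d=1$, $\nu=4^j|P|$, and
\[
p=\min\{\lceil a\alpha_P\ln n\rceil,\ 2n\}.
\]
The signs are $2p$-wise independent, and $2^jp\le2^j\cdot4a(m_P/\kappa)\ln n=16\,a\,m_P\ln n/k$. So, except
with probability $e^{-p}$,
\[
D_P^2\le2ep\cdot4^j|P|\le4e\cdot2^jp\cdot m_P\le\frac{64e\,a\ln n}{k}\,m_P^2\le\delta^2m_P^2 .
\]
Summing the failure probabilities over all $P$ gives at most
\[
\sum_{\alpha\ge1}n^{2\alpha}n^{-a\alpha}+2^ne^{-2n}\le n^{3-a}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Here $b=4k=\Ot(\epsilon^{-2})$, so Lemma~\ref{lem:impl} gives $\Ot(n\epsilon^{-2})$ bits and worst-case update
time $\polylog n$. Correctness follows as in the proof of Theorem~\ref{thm:spectral-wc}, with
Lemma~\ref{lem:cutstep} in place of Lemma~\ref{lem:spectralstep}.
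\end{proof}

\section{Adaptive Adversaries}

An adaptive adversary sees $H$ before it chooses the next update. The following argument applies even
if the algorithm has free access to a random string that is not counted as memory.

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
Given a graph $X$ on $V$, the adversary inserts its edges in a fixed order. Then, as long as $H$ has an
edge, it deletes the lexicographically first edge of $H$. A sparsifier is a subgraph of the current
graph, and it has an edge whenever that graph does. So if the algorithm is correct, the deleted edges
are exactly those of $X$, and there are at most $n^2$ updates.

By averaging, some value of the random string makes the algorithm correct for at least half of the
graphs $X$. Fix that value. The deletion phase can be simulated from the memory contents at the end of
the insertions, so these contents determine $X$ for each such graph. There are thus at least
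$2^{\binom n2-1}$ distinct memory states.
\end{proof}

\end{document}
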